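\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Dset}{\mathbb{D}}
\newcommand{\Ls}{\mathcal{L}_s}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sinc}{sinc}

\title[The Riesz energy of the roots of unity: a short proof]
{The Riesz energy of the roots of unity: a short proof of the asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riesz energy, roots of unity, periodic Riesz kernel, trapezoidal rule, Riemann zeta function}

\begin{document}

\begin{abstract}
We give a short proof of the complete asymptotic expansion, due to Brauchart,
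Hardin and Saff, of the Riesz $s$-energy of the $N$-th roots of unity, for every
complex $s$. The Riesz kernel on the circle is split into finitely many periodic
Riesz kernels, whose energies are exactly the terms of the expansion, and a
periodic remainder with many derivatives. The only asymptotic estimate needed is
the error bound for the trapezoidal rule applied to this remainder. One identity
covers both the general case and the logarithmic cases $s=1,3,5,\dots$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For distinct points $z_1,\dots,z_N\in\Cset$ and a complex parameter $s$, the sum
\[
E_s(z_1,\dots,z_N):=\sum_{j\neq k}|z_j-z_k|^{-s}
\]
is called their \emph{Riesz $s$-energy}. Among $N$-point subsets of the unit
circle, the $N$-th roots of unity minimize $E_s$ when $s>0$ and maximize it when
$-2<s<0$ (see \cite{CK} and the discussion in \cite{BHS}). By rotational symmetry
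their energy is
\begin{equation}\label{eq:L}
\Ls(N)=N\sum_{k=1}^{N-1}f_s(k/N),\qquad f_s(x):=|2\sin\pi x|^{-s}.
\end{equation}
For fixed $N\ge2$ this is an entire function of $s$. (We use \eqref{eq:L} also at
$s=0$, so here $\mathcal{L}_0(N)=N(N-1)$ is not the logarithmic energy.)

Besides the Riemann zeta function $\zeta$, two quantities enter the expansion of
$\Ls(N)$ for large $N$. The first is the meromorphic function
\begin{equation}\label{eq:V}
V_s:=\frac{2^{-s}\,\Gamma((1-s)/2)}{\sqrt{\pi}\,\Gamma(1-s/2)},
\end{equation}
with poles at $s=1,3,5,\dots$. By Euler's beta integral,
$V_s=\int_0^1f_s(x)\,dx$ for $\re s<1$; this is the energy of normalized
arclength. The second is the sequence of Taylor coefficients $\alpha_n(s)$ in
\begin{equation}\label{eq:alpha}
\Big(\frac{\sin\pi z}{\pi z}\Big)^{-s}=\sum_{n=0}^\infty\alpha_n(s)z^{2n},
\qquad |z|<1,\ s\in\Cset.
\end{equation}
We write $(a)_n:=a(a+1)\cdots(a+n-1)$ with $(a)_0:=1$, $\psi:=\Gamma'/\Gamma$,
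and $\gamma$ for Euler's constant.

Our purpose is to give a simple, self-contained proof of the following two
theorems of Brauchart, Hardin and Saff \cite{BHS}.

\begin{thm}[general case]\label{thm:general}
For every $s\in\Cset\setminus\{1,3,5,\dots\}$ and every integer $p\ge0$, as
$N\to\infty$,
\begin{equation}\label{eq:general}
\begin{split}
\Ls(N)&=V_sN^2+\frac{2}{(2\pi)^s}\sum_{n=0}^p\alpha_n(s)\zeta(s-2n)N^{1+s-2n}\\
&\quad+\Oh_{s,p}(N^{-1+\re s-2p}).
\end{split}
\end{equation}
\end{thm}

\begin{thm}[exceptional case]\label{thm:exceptional}
For integers $p\ge M\ge0$ and $s=2M+1$, as $N\to\infty$,
\begin{equation}\label{eq:exceptional}
\begin{split}
\Ls(N)&=\kappa_MN^2\log N+(G_M+\kappa_M\gamma)N^2\\
&\quad+\frac{2}{(2\pi)^s}\sum_{\substack{0\le n\le p\\ n\neq M}}
\alpha_n(s)\zeta(s-2n)N^{1+s-2n}+\Oh_{s,p}(N^{-1+s-2p}).
\end{split}
\end{equation}
Here $\kappa_M:=(1/2)_M/(\pi\,2^{2M}M!)$,
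\begin{equation}\label{eq:G}
G_M=\kappa_M\left[\frac{\alpha_M'(2M+1)}{\alpha_M(2M+1)}
+\frac12\psi(M+1)-\frac12\psi(M+1/2)-\log\pi\right],
\end{equation}
and
\begin{equation}\label{eq:alphaprime}
\alpha_M'(2M+1)=\sum_{n=0}^{M-1}\alpha_n(2M+1)\frac{\zeta(2(M-n))}{M-n}.
\end{equation}
\end{thm}

\begin{rmk}
The idea of the proof is as follows. Near $x=0$ the kernel $f_s$ is a series in
the powers $|x|^{-a}$ with $a=s,s-2,s-4,\dots$. Each such power has a periodic
version $K_a$, whose sum over the points $k/N$ is \emph{exactly}
$2\zeta(a)(N^a-N)$. Subtracting finitely many multiples of these $K_a$ from $f_s$
leaves a periodic function with as many derivatives as we wish, and the Riemann
sums of such a function are very close to its integral.
\end{rmk}

\begin{rmk}
The argument uses no Euler--Maclaurin formula, Bernoulli numbers, cutoff
functions, finite-part integrals or contour shifts. All it needs about $\zeta$,
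beyond the Dirichlet series, is that $\zeta(a)-1/(a-1)$ is entire and equals
$\gamma$ at $a=1$.
\end{rmk}

\bigskip

We now describe the earlier proofs and the sources of our ingredients. In
\cite{BHS} the Euler--Maclaurin formula is applied to \eqref{eq:L}, each resulting
term is expanded in a power series, and the outcome is regrouped as an infinite
series of incomplete zeta functions, whose tail must then be estimated. Odd
positive $s$ require a second version of that series. The same authors extended
the method to general kernels in \cite{BHS2}. The case $s=1$ goes back to Watson
\cite{Wa}, and Friedli and Karlsson \cite{FK} obtained the first terms of
\eqref{eq:general} in their study of spectral zeta functions of graphs. The
expansions can also be deduced from the Euler--Maclaurin theory for singular
integrands, developed by Navot \cite{Na}, Lyness and Ninham \cite{LN}, Monegato
and Lyness \cite{ML} (with Mellin transforms), and Sidi \cite{Si}. On that route
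the work lies in the general theorem, and a finite-part integral remains to be
evaluated. We use none of these results.

Up to an additive constant, $K_a(x)$ is the sum $\zeta(a,x)+\zeta(a,1-x)$ of two
Hurwitz zeta functions, and its exact summation is Hurwitz's multiplication
formula. This is the periodic Riesz kernel of Hardin, Saff and Simanek, who
computed its minimal energy on the circle exactly \cite[Theorem~5.3]{HSS}.
Making a function smoothly periodic by subtracting Bernoulli polynomials, which
are Hurwitz zeta functions of non-positive integer order, is a classical device of
Krylov and Lanczos (see \cite{Ly}). That the term $N^2\log N$ comes from two
colliding poles is explained in \cite{Br}, and our evaluation of $G_M$ is a
version of the computation in \cite[Appendix~A]{BHS}. What this note adds is the
decomposition of $f_s$ into periodic Riesz kernels and the resulting identity
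\eqref{eq:remainder} for the error term. We have not seen the theorems proved in
this way before.

Section~\ref{sec:prelim} treats the kernels $f_s$ and $K_a$ and the trapezoidal
rule. The identity for the error term is established in
Section~\ref{sec:remainder}, and both theorems are read off from it in
Section~\ref{sec:proofs}. Appendix~\ref{app:G} puts $G_M$ in the form stated
above.

\section{Preliminaries}\label{sec:prelim}

\subsection{The kernels $f_s$ and $K_a$}

Let $\Dset$ be the open unit disc. The function $\sinc z:=(\sin\pi z)/(\pi z)$ has
no zeros in $\Dset$, so it has an analytic logarithm there with $\log\sinc0=0$.
The left-hand side of \eqref{eq:alpha} means $\exp(-s\log\sinc z)$, which is
analytic in $(s,z)\in\Cset\times\Dset$. With the entire functions
$b_n(s):=(2\pi)^{-s}\alpha_n(s)$, we therefore have
\begin{equation}\label{eq:f}
f_s(x)=\sum_{n=0}^\infty b_n(s)\,|x|^{2n-s},\qquad x\in(-1,1)\setminus\{0\}.
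\end{equation}
For $a\in\Cset$ and the same $x$, define
\[
K_a(x):=|x|^{-a}+H_a(x),\qquad
H_a(x):=2\sum_{j=1}^\infty\frac{(a)_{2j}\,\zeta(a+2j)}{(2j)!}\,x^{2j}.
\]
Each coefficient of $H_a$ is entire in $a$, because the factor $a+2j-1$ of
$(a)_{2j}$ cancels the pole of $\zeta(a+2j)$. If $|a|\le r$ and $2j\ge r+2$, then
$|(a)_{2j}\zeta(a+2j)|\le(r)_{2j}\zeta(2)$. Comparison with the binomial series
for $(1-|x|)^{-r}$ shows that $H_a(x)$ is analytic in $(a,x)\in\Cset\times\Dset$.

\begin{lem}\label{lem:K}
For all $a\in\Cset$ and $0<x<1$ we have $K_a(x)=K_a(x-1)$. Moreover,
\begin{equation}\label{eq:Ksum}
\sum_{k=1}^{N-1}K_a(k/N)=2\zeta(a)(N^a-N),\qquad a\neq1,\ N\ge2.
\end{equation}
\end{lem}

\begin{proof}
Both assertions are identities between analytic functions of $a$, so we may assume
that $a$ is real and $a>1$. For $l\ge1$ and $-1<x<1$ the binomial series gives
\[
(l+x)^{-a}+(l-x)^{-a}-2l^{-a}=2\sum_{j=1}^\infty\frac{(a)_{2j}}{(2j)!}\,l^{-a-2j}x^{2j}.
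\]
The terms on the right are non-negative. Summing over $l$, we get
\[
K_a(x)=\sum_{l\in\Zset}|x+l|^{-a}-2\zeta(a),
\]
and the first assertion follows. For $1\le k\le N-1$ and $l\in\Zset$, the number
$k+lN$ runs once through the integers not divisible by $N$. Hence the sum in
\eqref{eq:Ksum} equals $2N^a(1-N^{-a})\zeta(a)-2(N-1)\zeta(a)=2\zeta(a)(N^a-N)$.
\end{proof}

\subsection{The trapezoidal rule}

We recall a standard estimate together with its proof.

\begin{lem}\label{lem:trap}
If $g\in C^m(\Rset)$ has period $1$ and $m\ge2$, then
\[
\bigg|\frac1N\sum_{k=0}^{N-1}g(k/N)-\int_0^1g(x)\,dx\bigg|\le N^{-m}\max|g^{(m)}|.
\]
\end{lem}

\begin{proof}
Integration by parts bounds the Fourier coefficients of $g$ by
$|\widehat g(l)|\le(2\pi|l|)^{-m}\max|g^{(m)}|$ for $l\neq0$. Averaging the
absolutely convergent Fourier series over the points $k/N$ shows that the
difference to be estimated is $\sum_{j\neq0}\widehat g(jN)$. It remains to note
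that $2\zeta(m)<(2\pi)^m$.
\end{proof}

\section{An exact formula for the error term}\label{sec:remainder}

For an integer $q\ge0$, consider the meromorphic function of $s$
\begin{equation}\label{eq:R}
R_q(s,N):=\Ls(N)-V_sN^2-2\sum_{n=0}^qb_n(s)\zeta(s-2n)N^{1+s-2n}.
\end{equation}

\begin{lem}\label{lem:main}
Let $q\ge0$ and $m\ge2$ be integers and let $\Omega$ be the half-plane
$\re s<2q+2-m$. Then $R_q(\cdot,N)$ extends analytically to $\Omega$, and at every
$s\in\Omega$ the extension satisfies $R_q(s,N)=\Oh_{s,q,m}(N^{2-m})$.
\end{lem}

\begin{proof}
For $s\in\Omega$ put $g_s(0):=0$ and
\[
g_s(x):=f_s(x)-\sum_{n=0}^qb_n(s)K_{s-2n}(x),\qquad x\in(-1,1)\setminus\{0\}.
\]
The first $q+1$ powers in \eqref{eq:f} cancel, so that on $(-1,1)$
\begin{equation}\label{eq:g}
g_s(x)=|x|^{2q+2-s}\sum_{j=0}^\infty b_{q+1+j}(s)x^{2j}-\sum_{n=0}^qb_n(s)H_{s-2n}(x).
\end{equation}
Both sums in \eqref{eq:g} are analytic in $(s,x)\in\Cset\times\Dset$, and
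$\re(2q+2-s)>m$. Hence $g_s\in C^m(-1,1)$, and $g_s(x)$ is continuous in $(s,x)$
and analytic in $s\in\Omega$. By Lemma~\ref{lem:K}, $g_s(x)=g_s(x-1)$ for $0<x<1$,
so $g_s$ extends to a function in $C^m(\Rset)$ with period $1$. Its mean value
$I(s):=\int_{-1/2}^{1/2}g_s(x)\,dx$ is analytic in $\Omega$.

Now sum the definition of $g_s$ over the points $k/N$. By \eqref{eq:L} and
\eqref{eq:Ksum}, for $s\in\Omega\setminus\{1,3,5,\dots\}$,
\begin{equation}\label{eq:exact}
\Ls(N)=2\sum_{n=0}^qb_n(s)\zeta(s-2n)\big(N^{1+s-2n}-N^2\big)+N\sum_{k=0}^{N-1}g_s(k/N).
\end{equation}
If $s\in\Omega$ is real and negative, then $f_s$ is continuous on $[0,1]$ and
$\Ls(N)/N^2$ is a Riemann sum for $\int_0^1f_s(x)\,dx=V_s$. Dividing
\eqref{eq:exact} by $N^2$ and letting $N\to\infty$, we find for such $s$ that
\[
V_s=I(s)-2\sum_{n=0}^qb_n(s)\zeta(s-2n).
\]
Both sides are meromorphic in $\Omega$, so this holds throughout $\Omega$.
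Inserting it and \eqref{eq:exact} into \eqref{eq:R} gives
\begin{equation}\label{eq:remainder}
R_q(s,N)=N^2\bigg(\frac1N\sum_{k=0}^{N-1}g_s(k/N)-I(s)\bigg).
\end{equation}
The right-hand side is analytic in all of $\Omega$, and by Lemma~\ref{lem:trap}
its modulus is at most $N^{2-m}\max|g_s^{(m)}|$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:general} and~\ref{thm:exceptional}}\label{sec:proofs}

Let $s$ and $p$ be as in either theorem. Choose an integer $m\ge2$ with
$2-m\le-1+\re s-2p$, and then an integer $q\ge p$ with $\re s<2q+2-m$. The
difference $R_p-R_q$ consists of the finitely many terms
$2b_n(s)\zeta(s-2n)N^{1+s-2n}$ with $p<n\le q$. None of them has a pole at $s$ (in
the exceptional case because $n>p\ge M$), and each is $\Oh(N^{-1+\re s-2p})$. By
Lemma~\ref{lem:main}, $R_p(\cdot,N)$ extends analytically to the point $s$, and
\begin{equation}\label{eq:final}
R_p(s,N)=\Oh_{s,p}(N^{-1+\re s-2p}).
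\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $s\neq1,3,5,\dots$, the estimate \eqref{eq:final} is \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
It remains to write out the value of $R_p(\cdot,N)$ at $s_0:=2M+1$. Only two terms
of \eqref{eq:R} can be singular there. Their sum is $-N^2T(s)$, where
\[
T(s):=V_s+w(s)\zeta(1+\eps)N^{\eps},\qquad w(s):=2b_M(s),\quad\eps:=s-s_0,
\]
so the singularity of $T$ at $s_0$ is removable. The reflection formula
$\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$ turns \eqref{eq:V} into
\[
V_s=-\frac{\pi}{2}\cot\Big(\frac{\pi\eps}{2}\Big)v(s),\qquad
v(s):=\frac{2^{1-s}\,\Gamma(s/2)}{\pi^{3/2}\,\Gamma((1+s)/2)}.
\]
Here $v$ is analytic at $s_0$ and $v(s_0)=\kappa_M$. Since
$\frac\pi2\cot\frac{\pi\eps}{2}=1/\eps+\Oh(\eps)$ and
$\zeta(1+\eps)=1/\eps+\gamma+\Oh(\eps)$, we have, for fixed $N$,
\[
T(s)=\frac{w(s)-v(s)}{\eps}+w(s)(\log N+\gamma)+\Oh(\eps),\qquad\eps\to0.
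\]
As $T$ has no pole, $w(s_0)=v(s_0)=\kappa_M$. Consequently
\begin{equation}\label{eq:T}
T(s_0)=\kappa_M(\log N+\gamma)+G_M,\qquad G_M:=w'(s_0)-v'(s_0).
\end{equation}
With this value, \eqref{eq:final} is \eqref{eq:exceptional}. Formulas \eqref{eq:G}
and \eqref{eq:alphaprime} are checked in Appendix~\ref{app:G}.
\end{proof}

\appendix

\section{The constant $G_M$}\label{app:G}

Since $w(s_0)=v(s_0)=\kappa_M\neq0$, the constant in \eqref{eq:T} is $\kappa_M$
times the difference of the logarithmic derivatives
\begin{align*}
\frac{w'(s_0)}{w(s_0)}&=\frac{\alpha_M'(2M+1)}{\alpha_M(2M+1)}-\log2\pi,\\
\frac{v'(s_0)}{v(s_0)}&=\frac12\psi(M+1/2)-\frac12\psi(M+1)-\log2.
\end{align*}
This is \eqref{eq:G}. Finally, Euler's product
$\sinc z=\prod_{l\ge1}(1-z^2/l^2)$ gives
$-\log\sinc z=\sum_{j\ge1}\zeta(2j)z^{2j}/j$ in $\Dset$. Differentiating
\eqref{eq:alpha} with respect to $s$ therefore yields
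\[
\sum_{n=0}^\infty\alpha_n'(s)z^{2n}
=\bigg(\sum_{j=1}^\infty\frac{\zeta(2j)}{j}z^{2j}\bigg)
\bigg(\sum_{n=0}^\infty\alpha_n(s)z^{2n}\bigg),
\]
and the coefficient of $z^{2M}$ at $s=2M+1$ gives \eqref{eq:alphaprime}.
\hfill$\Box$

\end{document}
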